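\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Fuchs' problem for infinite torsion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs' problem asks for the abelian groups that are unit groups of rings. We solve it for a large class of torsion groups, which we call ample, and for their products with free abelian groups of finite rank. The class contains every countable torsion group $T$ with $T\cong T\times T$, and every bounded group none of whose power subgroups is finite and nontrivial. Every ample $2$-group turns out to be a unit group. Finite multiplicities, by contrast, are a serious obstruction: the group $\bigoplus_{n\ge 3}\C_{2^n}$ is not a unit group, and neither is any finite direct power of $\C_{32}$, although the infinite direct powers of both groups are.
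\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

Problem 72 in Fuchs' book \cite{F60} asks for a description of the abelian groups that are {\bf realizable}, meaning isomorphic to the unit group $R^\times$ of a ring $R$ with identity. Most of the work on this problem concerns finitely generated groups. The answer is known for cyclic groups (\cite{Gil63, PS70}) and for groups of odd order (\cite{Dit71}), and there are extensive partial results for other finite and finitely generated groups (\cite{DD18a, DD18b, CL19, D20, DS24}). For finite rings of prime characteristic, the main obstacle was a conjecture of Eggert (\cite{Egg71}), which Asgharzadeh and Mahdavi recently proved (\cite{AM26}).

Much less is known about infinite torsion groups. Chebolu and Lockridge showed that quasi-cyclic groups are not realizable (\cite{CL15}), and square-zero extensions give some families that are (see Example \ref{squarezero}). There are also computations in the opposite direction, in which one starts with a modular group algebra and finds the Ulm invariants of its units (e.g., \cite{Ber67, MN05}). In \cite{CL23}, Chebolu and Lockridge classified the torsion abelian groups realized by a ring that also induces all of their endomorphisms. Their list is short: an elementary abelian $2$-group times a subgroup of $\C_{12}$. Here we return to the original problem, where the answer is very different.

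All groups below are abelian. We write $G^d$ for the subgroup of $d$th powers and $G^{(\kappa)}$ for the direct sum of $\kappa$ copies of $G$. For a $p$-group $P$, let $f_\alpha(P)$ denote the Ulm invariants. If $j$ is an integer, then $f_j(P)$ counts the cyclic direct factors of order $p^{j+1}$. We include among these invariants the rank $f_\infty(P)$ of the maximal divisible subgroup. Call $P$ {\bf ample} if it is a direct sum of countable groups and there is an integer $c$ with the following property:
\begin{quote}
if $f_\alpha(P)$ is finite and nonzero, then $\alpha$ is an integer and at least one of the invariants $f_{\alpha+1}(P),\dots,f_{\alpha+c}(P)$ is infinite.
\end{quote}
A torsion group is ample if all of its Sylow subgroups are. For instance, a countable torsion group $T$ with $T\cong T\times T$ is ample, whatever its Ulm length. A bounded group $T$ is ample exactly when each $T^d$ is trivial or infinite; this restricts only the largest cyclic factor at each prime. Our main result solves Fuchs' problem for ample groups.

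\begin{theorem}\label{main}
Let $T$ be an ample torsion group and let $r\ge 0$ be an integer. The group $T\times \C_\infty^{(r)}$ is realizable if and only if one of the following holds.
\begin{enumerate}
\item $T$ has a direct factor $\C_{2^s}$ with $s\ge 1$ and $2^{s-2}\le r+1$. \label{zero}
\item $T\cong S^\times\times P$, where $S$ is a reduced commutative ring of characteristic $n>0$ and every prime that is the order of an element of $P$ divides $n$. \label{positive}
\end{enumerate}
In particular (take $S=\F_2$), every ample $2$-group is realizable.
\end{theorem}

It is not hard to see that one of the two conditions must hold for any torsion group $T$. The content of the theorem is that, for ample groups, there is no further obstruction. For countable bounded groups the criterion involves only finite fields.

\begin{theorem}\label{bounded}
Let $T$ be a countable bounded group such that $T^d$ is trivial or infinite for each $d$. Then $T$ is realizable if and only if it has $\C_2$ or $\C_4$ as a direct factor, or
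\[ T\cong P\times\bigoplus_i \F_{q_i}^\times \]
for some prime powers $q_i$ such that every prime dividing the exponent of $P$ divides some $q_i$.
\end{theorem}

Ampleness is a real restriction, and for some natural families it is exactly what is needed. A set of nonnegative integers has {\bf bounded gaps} if, for some $d$, it meets every block of $d$ consecutive nonnegative integers.

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item Let $G=\bigoplus_{n\ge 3}\C_{2^n}^{(\kappa_n)}$. Suppose that the finite $\kappa_n$ are bounded and that $\{n : \kappa_n\neq 0\}$ has bounded gaps. Then $G$ is realizable if and only if $\{n:\kappa_n \text{ is infinite}\}$ has bounded gaps. \label{gaps}
\item Let $1\le n\le\infty$ and let $\kappa\ge1$ be a cardinal. Then $\C_{2^n}^{(\kappa)}$ is realizable if and only if $\kappa$ is infinite, or $n\le 3$, or $2^n+1$ is a Fermat prime. \label{homocyclic}
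\end{enumerate}
\end{theorem}

The case $\kappa=1$ of item (\ref{homocyclic}) is known (\cite{PS70, CL15}). We do not classify all realizable torsion groups; in particular, the problem for finite abelian groups remains open.

The paper is arranged as follows. We give some examples in \S 2 and prove the necessity half of Theorem \ref{main} in \S 3. In \S 4 we realize the countable $p$-groups whose nonzero Ulm invariants are all infinite, using algebras of characteristic $p$. In \S 5 we supply the finite invariants, using ideals in a valuation ring of $\overline{\Q}$, and we prove Theorems \ref{main} and \ref{bounded}. The obstructions behind Theorem \ref{sharp} are in \S 6.

\section{Basic examples}

An {\bf algebra} is commutative and associative, but need not have an identity. If $N$ is a nil algebra over a commutative ring $A$, then $1+N$ is a group, and the ring $A\oplus N$ has unit group $A^\times\times(1+N)$. The construction $N\mapsto 1+N$ preserves direct sums. In characteristic $p$ we have $(1+x)^p=1+x^p$.

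\begin{example}[Direct factors of order 2 and 4]\label{squarezero}
Give a group $H$ the zero multiplication. Then $\Z\oplus H$ realizes $\C_2\times H$. Similarly, $\C_4\times H$ is realizable when $H$ is a $\Z[i]$-module (see \cite{DD18b, CL19}). By Theorem \ref{main}, the module structure is unnecessary when $H$ is ample. For example, $\C_4\times\C_7\times\C_{49}^{(\omega)}$ is realizable, although $\C_7\times\C_{49}^{(\omega)}$ is not a $\Z[i]$-module.
\end{example}

\begin{example}[The groups $\C_{2^n}^{(\omega)}$ are realizable]
Let $N$ be the $\F_2$-algebra with basis $y^t$, for $t\in\Z[1/2]$ and $1\le t<2^n$, where $y^t=0$ for $t\ge 2^n$. The group $1+N$ has exponent $2^n$. The elements of square zero in $N$ are spanned by the infinitely many $y^t$ with $t\ge 2^{n-1}$, and each of them is a $2^{n-1}$th power. Hence $1+N\cong\C_{2^n}^{(\omega)}$.
\end{example}

\begin{example}[Divisible groups]\label{divisible}
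Let $K$ be a countable perfect field of characteristic $p$. Let $N$ have $K$-basis $y^t$, for $t\in\Z[1/p]$ and $0<t<1$, where $y^t=0$ for $t\ge1$. Every element of $N$ is a $p$th power, and infinitely many satisfy $x^p=0$. Hence $1+N\cong\C_{p^\infty}^{(\omega)}$.
\end{example}

\begin{example}[Odd primes matter]
The group $(\C_{32}\times\C_{11})^{(\omega)}$ is realizable because $353$ is prime. The group $(\C_{32}\times\C_5)^{(\omega)}$ is not. Indeed, none of $6$, $33$ and $161$ is a prime power, so Theorem \ref{bounded} would force every $q_i$ to be $2$.
\end{example}

\section{Preliminaries}

Write $G[d]$ for the subgroup of elements of order dividing $d$. For a $p$-group $P$, the subgroups $P^{p^\alpha}$ are defined by taking $p$th powers at successor ordinals and intersections at limit ordinals, and
\[ f_\alpha(P)=\dim_{\F_p} P^{p^\alpha}[p]\big/P^{p^{\alpha+1}}[p]. \]
For a set $E$ of ordinals, put $\tau(E)=\sup\{\beta+1:\beta\in E\}$. Call $E$ {\bf admissible} if $E\cap\lambda$ is unbounded in $\lambda$ for every limit ordinal $\lambda\le\tau(E)$. We use the following standard facts (see \cite{F15}).

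\begin{enumerate}
\item[(F1)] Two $p$-groups that are direct sums of countable groups are isomorphic if they have the same invariants $f_\alpha$, including $f_\infty$ (Ulm; Kolettis \cite{Kol60}). A direct factor of such a group is again a direct sum of countable groups (Kaplansky \cite{Kap58}).
\item[(F2)] If $P$ is a reduced $p$-group, then $\{\alpha: f_\alpha(P)\ne0\}$ is admissible.
\item[(F3)] For each integer $l\ge0$, a $p$-group $P$ has a decomposition
\[ P\cong P'\times \bigoplus_{j\le l}\C_{p^{j+1}}^{(f_j(P))} \]
in which $P'[p^i]\subseteq (P')^{p^{l+2-i}}$ for $1\le i\le l+1$.
\item[(F4)] An element of order $p$ and finite height $s-1$ in a $p$-group lies in a cyclic direct factor of order $p^s$. If the torsion subgroup of a group is bounded, then it is a direct factor.
\end{enumerate}

In a commutative ring $R$ of characteristic $p^m$, the binomial theorem shows that $1+pR$ has exponent dividing $p^{m-1}$. It follows that $1+N$ is a $p$-group for every nil ideal $N$ of $R$.

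The next proposition is the `only if' half of Theorem \ref{main}. It does not need ampleness, and its arguments are familiar from the finitely generated case (\cite{CL19, D20}).

\begin{proposition}\label{necessary}
Suppose $R^\times= T\times\C_\infty^{(r)}$, where $T$ is a torsion group and $r$ is finite.
\begin{enumerate}
\item If $R$ has characteristic $0$, then condition (\ref{zero}) of Theorem \ref{main} holds.
\item If $R$ has characteristic $n>0$, then the subring generated by $T$ is a directed union of finite commutative rings and has unit group $T$. Moreover, condition (\ref{positive}) of Theorem \ref{main} holds, with $S$ generated by its units.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose the characteristic is $0$, so that $-1$ has order $2$. If $-1=\zeta^{2^{s-1}}$ for some $\zeta\in T$, then $\zeta$ determines a homomorphism to $R$ from the cyclotomic ring $\Z[x]/(x^{2^{s-1}}+1)$. This map is injective, since every nonzero ideal of the cyclotomic ring contains a nonzero integer. Dirichlet's unit theorem gives $2^{s-2}\le r+1$. Now take the largest possible $s$ and apply (F4).

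Suppose the characteristic is $n>0$, and let $R'$ be the subring generated by $T$. Finitely many elements of $T$ generate a finite commutative subring, so every unit of $R'$ has finite order and $(R')^\times=T$. Write $R'=\prod_{p\mid n}R_p$, where $R_p$ has characteristic a power of $p$, and let $N_p$ be the nilradical of $R_p$. The map $R_p^\times\to(R_p/N_p)^\times$ is onto. Its kernel $1+N_p$ is a $p$-group, and its image has no element of order $p$. Since $R_p^\times$ is a torsion group, the extension splits. Take $S=\prod R_p/N_p$ and $P=\prod(1+N_p)$.
\end{proof}

\section{Groups with infinite Ulm invariants}

Fix a prime $p$ and let $K=\overline{\F}_p$. In this section we prove the following theorem.

\begin{theorem}\label{infinite}
Let $E$ be an admissible set of ordinals with $\tau(E)$ countable. There is a countable nil $K$-algebra $N$ such that $1+N$ is reduced and
\[ f_\alpha(1+N)=\begin{cases}\aleph_0 & \text{if }\alpha\in E,\\ 0&\text{if }\alpha\notin E.\end{cases}\]
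\end{theorem}

We prescribe heights first and then adjoin the roots that they call for, as one does when embedding a valuated group in a group (\cite{RW79}). In a ring, each new root brings with it many new products, and these create unwanted Ulm invariants. The point is to remove those invariants without changing any height already prescribed.

Put $\tau=\tau(E)$. A {\bf filtered algebra} is a countable nil $K$-algebra $A$ with a decreasing chain of subalgebras $A_\alpha$, indexed by the ordinals, such that
\begin{enumerate}
\item[(i)] $A_0=A$, $A_\tau=0$, and $A_\lambda=\bigcap_{\alpha<\lambda}A_\alpha$ for limit ordinals $\lambda$;
\item[(ii)] $x^p\in A_{\alpha+1}$ whenever $x\in A_\alpha$.
\end{enumerate}
An {\bf extension} of $A$ is a filtered algebra $A'\supseteq A$ with $A'_\alpha\cap A=A_\alpha$ for all $\alpha$. The union of a sequence of successive extensions is an extension of each of its terms.

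\begin{proposition}\label{root}
If $A$ is a filtered algebra and $a\in A_{\gamma+1}$, then there are an extension $A'$ and an element $y\in A'_\gamma$ with $y^p=a$.
\end{proposition}

\begin{proof}
We may assume $a\ne0$, so that $\gamma<\tau$. Inside $(K\oplus A)[y]/(y^p-a)$, define
\[
A'_\alpha=\begin{cases} A_\alpha\oplus\displaystyle\bigoplus_{j=1}^{p-1}(K\oplus A_\alpha)y^j&\text{if }\alpha\le\gamma,\\[2ex] A_\alpha&\text{if }\alpha>\gamma,\end{cases}
\]
and put $A'=A'_0$. These are subalgebras because $a\in A_\alpha$ for $\alpha\le\gamma$. Condition (i) is inherited from $A$, and $A'_\alpha\cap A=A_\alpha$. If $\alpha\le\gamma$, then the $p$th power of an element $b+\sum b_jy^j$ of $A'_\alpha$ is
\[ b^p+\sum b_j^p\,a^j\in A_{\alpha+1}. \]
This proves (ii), and it also shows that $A'$ is nil.
\end{proof}

For an ordinal $\alpha$, let
\[ \alpha^-=\sup\{\beta+1:\beta\in E,\ \beta<\alpha\}, \]
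where the supremum of the empty set is $0$. The map $\alpha\mapsto\alpha^-$ is monotone, and $(\alpha^-)^-=\alpha^-\le\alpha$ and $\tau^-=\tau$. If $\alpha\notin E$, then $(\alpha+1)^-=\alpha^-$. Admissibility gives $\sup_{\alpha<\lambda}\alpha^-=\lambda$ for every limit ordinal $\lambda\le\tau$. Given a filtered algebra $A$, define
\[ A^*_\alpha=\{x\in A: x^{p^j}\in A_{(\alpha+j)^-}\text{ for all integers }j\ge0\}. \]
Call $A$ {\bf tight} if $A^*_\alpha=A_\alpha$ for all $\alpha$.

\begin{proposition}\label{tight}
Let $A$ be a filtered algebra.
\begin{enumerate}
\item The sets $A^*_\alpha$ make $A$ into a tight filtered algebra $A^*$, and $A_\alpha\subseteq A^*_\alpha$.
\item If $A$ is tight and $A'$ is an extension of $A$, then $(A')^*$ is also an extension of $A$.
\item If $A$ is tight, $\alpha\notin E$, and $x\in A_\alpha$ satisfies $x^p=0$, then $x\in A_{\alpha+1}$. \label{vanish}
\end{enumerate}
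\end{proposition}

\begin{proof}
Since $x\mapsto x^p$ is a ring endomorphism, the $A^*_\alpha$ are subalgebras. They decrease with $\alpha$, and they satisfy (ii) by definition. Condition (ii) for $A$ and the case $j=0$ of the definition give
\[ A_\alpha\subseteq A^*_\alpha\subseteq A_{\alpha^-}. \]
Thus $A^*_0=A$ and $A^*_\tau=0$. For a limit ordinal $\lambda\le\tau$ we have
\[ \bigcap_{\alpha<\lambda}A^*_\alpha\subseteq\bigcap_{\alpha<\lambda}A_{\alpha^-}=A_\lambda\subseteq A^*_\lambda, \]
so (i) holds. If $x\in A^{**}_\alpha$, then for all $j$,
\[ x^{p^j}\in A^*_{(\alpha+j)^-}\subseteq A_{((\alpha+j)^-)^-}=A_{(\alpha+j)^-}. \]
Hence $x\in A^*_\alpha$, and $A^*$ is tight.

For the second item, membership of $x\in A$ in $(A')^*_\alpha$ depends only on the positions of the powers of $x$ in the filtration. These are the same in $A'$ as in $A$, so $(A')^*_\alpha\cap A=A^*_\alpha=A_\alpha$.

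For the third, $x\in A_{\alpha^-}=A_{(\alpha+1)^-}$ and $x^{p^j}=0$ for $j\ge1$. Hence $x\in A^*_{\alpha+1}=A_{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $A$ be the algebra with zero multiplication and basis $e_{\beta,i}$, for $\beta\in E$ and $i<\omega$. Let $A_\alpha$ be spanned by the $e_{\beta,i}$ with $\beta\ge\alpha$. This is a filtered algebra, and it is tight because $A_{\alpha^-}=A_\alpha$.

By Propositions \ref{root} and \ref{tight}, any tight filtered algebra has a tight extension in which a given element of level $\gamma+1$ has a $p$th root of level $\gamma$. At each stage there are only countably many pairs consisting of an element and an ordinal $\gamma<\tau$. We may therefore build a sequence of tight extensions, beginning with $A$, in which every such pair is eventually treated. The union $N$ is tight, since tightness is checked on one element at a time, and
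\[ N_{\gamma+1}=\{y^p:y\in N_\gamma\}\quad\text{for all }\gamma. \]

Put $G=1+N$. By transfinite induction, $G^{p^\alpha}=1+N_\alpha$. In particular $G^{p^\tau}=1$, so $G$ is reduced. If $\alpha\notin E$, then $f_\alpha(G)=0$ by Proposition \ref{tight}(\ref{vanish}). If $\alpha\in E$, then the elements $1+e_{\alpha,i}$ lie in $G^{p^\alpha}[p]$ and are independent modulo $G^{p^{\alpha+1}}$, because $N$ is an extension of $A$. Thus $f_\alpha(G)=\aleph_0$.
\end{proof}

\section{Ample groups}

To obtain finite Ulm invariants, we leave characteristic $p$. Extend the $p$-adic valuation to a valuation $v$ of $\overline{\Q}$, with $v(p)=1$. Its value group is $\Q$. Let $\OO$ be the valuation ring; it contains all algebraic integers and has residue field $K$. For rational $t>0$, put
\[ I_t=\{x\in\OO:v(x)\ge t\},\qquad U_t=1+I_t,\qquad \rho(t)=\min\{pt,\,t+1\}. \]
The function $\rho$ is familiar from the $p$th power map on the principal units of a local field (\cite[Chapter I]{FV02}). Over an algebraically closed field the situation is simpler.

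\begin{proposition}\label{ball}
For every rational $t>0$, we have $U_t^p=U_{\rho(t)}$.
\end{proposition}

\begin{proof}
The binomial theorem gives $U_t^p\subseteq U_{\rho(t)}$. Conversely, let $0\ne z\in I_{\rho(t)}$, and let $x_1,\dots,x_p$ be the roots of
\[ (1+X)^p-(1+z)=X^p+\cdots+pX-z. \]
We need a root with $v(x_i)\ge t$. If $v(z)\ge pt$, there is one because $\prod x_i=\pm z$. If $v(z)\ge t+1$, there is one because $\sum x_i^{-1}=p/z$ has valuation at most $-t$.
\end{proof}

For integers $1\le s\le n$, define
\[ \epsilon(s)=\frac{1}{p^{s-1}(p-1)},\qquad \theta(n-s)=n-s+1+\frac1{p-1},\qquad N(s,n)=I_{\epsilon(s)}/I_{\theta(n-s)}. \]
The nilpotent $\OO$-algebra $N(s,n)$ is killed by $I_{\theta(n-s)}$, an ideal that depends only on $n-s$.

\begin{proposition}\label{block}
We have $1+N(s,n)\cong\C_{p^s}\times\C_{p^n}^{(\omega)}$.
\end{proposition}

\begin{proof}
Let $U=U_{\epsilon(s)}$. Applying $\rho$ to $\epsilon(s)$ a total of $s-1$ times gives $1/(p-1)$, and each further application adds $1$. By Proposition \ref{ball}, $U^{p^n}=U_{\theta(n-s)}$, and so
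\[ 1+N(s,n)\cong U/U^{p^n}. \]
A root of unity in $U$ has order a power of $p$, and a primitive $p^j$th root of unity $\zeta$ has $v(\zeta-1)=\epsilon(j)$. Hence the torsion subgroup of $U$ is $\C_{p^s}$. By (F4), $U\cong\C_{p^s}\times H$ with $H$ torsion-free. The group $H/H^{p^n}$ is a direct sum of $\dim H/H^p$ copies of $\C_{p^n}$. This dimension is $\aleph_0$, because $U/U^p=U_{\epsilon(s)}/U_{\rho(\epsilon(s))}$ is countably infinite.
\end{proof}

We now combine the two constructions. The direct factor $P_0$ in the next proposition is the part of the group that will be supplied by another ring.

\begin{proposition}\label{assemble}
Let $P=P_0\times P_1$ be an ample $p$-group.
\begin{enumerate}
\item There is a nil $\OO$-algebra $N$ with $P\cong P_0\times(1+N)$. \label{algebra}
\item For each subfield $k\subseteq K$, there is a commutative local ring of characteristic a power of $p$, with residue field $k$ and nil maximal ideal $\mm$, such that $P\cong P_0\times(1+\mm)$. \label{local}
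\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be the set of ordinals $\alpha$ for which $f_\alpha(P)$ is infinite. We first account for these invariants. Write the reduced part of $P$ as a direct sum of countable groups $Q_i$, and let $\Sigma_i=\{\alpha:f_\alpha(Q_i)\ne0\}$, which is admissible by (F2). By ampleness, $\Sigma_i\setminus E$ consists of integers, and each integer outside $E$ lies in only finitely many $\Sigma_i$. Hence $\Sigma_i\subseteq E$ for all but countably many $i$. Put
\[ E_i=\begin{cases}\Sigma_i&\text{if }\Sigma_i\subseteq E,\\ (E\cap\omega)\cup(\Sigma_i\cap E)&\text{otherwise.}\end{cases} \]
Each $E_i$ is admissible. The only point to check is that $E\cap\omega$ is infinite whenever $\Sigma_i$ contains an infinite ordinal. In that case $\Sigma_i\cap\omega$ is infinite, and so is $E\cap\omega$ by ampleness. For $\alpha\in E$ we have
\[ f_\alpha(P)=\aleph_0\cdot|\{i:\alpha\in\Sigma_i\}|=\aleph_0\cdot|\{i:\alpha\in E_i\}|. \]
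Let $N'$ be the direct sum of the algebras given by Theorem \ref{infinite} for the sets $E_i$, together with $f_\infty(P)$ copies of the algebra in Example \ref{divisible}. Then $1+N'$ has the same infinite invariants as $P$, and its other invariants vanish. We regard $N'$ as an $\OO$-algebra through the residue map $\OO\to K$.

Next, let $j\notin E$ be an integer with $f_j(P_1)\ne0$. Choose $j'\in E$ with $j<j'\le j+c$, where $c$ is the constant in the definition of ampleness, and take $f_j(P_1)$ copies of $N(j+1,j'+1)$. Let $N$ be the direct sum of $N'$ and these countably many algebras. By Proposition \ref{block}, $P_0\times(1+N)$ has the same invariants as $P$. Both groups are direct sums of countable groups, so they are isomorphic by (F1). This proves item (\ref{algebra}).

If $N=N'$, then $k\oplus N$ is the ring required in item (\ref{local}). Otherwise, choose one of the added summands $N(s,n)$ with $n-s$ maximal; this is possible because all the differences are at most $c$. Write $N=N(s,n)\oplus N''$, and put $\epsilon=\epsilon(s)$ and $\theta=\theta(n-s)$. By maximality, $N''$ is an algebra over $\OO/I_\theta$.

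Since $\epsilon\le1$, the ring $\OO/I_\epsilon$ is a local $\F_p$-algebra with nil maximal ideal. The elements fixed by some power of its Frobenius map form a reduced subring, which contains the images of the roots of unity of order prime to $p$. This subring therefore maps isomorphically onto $K$, and it contains a copy of $k$. Let $R_0\subseteq\OO/I_\theta$ be the preimage of that copy. Then $R_0$ is local, with residue field $k$ and maximal ideal $N(s,n)$. The ring $R_0\oplus N''$ is also local with residue field $k$, and its maximal ideal $\mm$ is nil. Finally,
\[ 1+\mm\cong(1+N(s,n))\times(1+N'')\cong 1+N. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{necessary}. Since $\F_2[x^{\pm1}]$ realizes $\C_\infty$, for sufficiency it is enough to realize $T\times\C_\infty^{(r_0)}$ for some $r_0\le r$. Let $T_p$ denote the Sylow $p$-subgroup of $T$.

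Suppose condition (\ref{zero}) holds, and let $\zeta$ be a primitive $2^s$th root of unity. We have $\Z[\zeta]^\times\cong\C_{2^s}\times\C_\infty^{(r_0)}$ with $r_0\le r$. Apply Proposition \ref{assemble}(\ref{algebra}) to each $T_p$, taking $P_0=\C_{2^s}$ for $p=2$ and $P_0=1$ for odd $p$. Each resulting algebra $N_p$ is a $\Z[\zeta]$-algebra, and $\Z[\zeta]\oplus\bigoplus_pN_p$ has unit group $T\times\C_\infty^{(r_0)}$.

Suppose condition (\ref{positive}) holds. We may assume that $S$ is generated by its units. Write $S=\prod_{p\mid n}S_p$, where $S_p$ has characteristic $p$, and choose a surjection from $S_p$ onto a field $k_p$. This field is generated by roots of unity, so it is algebraic over $\F_p$. Apply Proposition \ref{assemble}(\ref{local}) to $T_p$ and $k_p$, taking for $P_0$ the Sylow $p$-subgroup of $S^\times$. We obtain a local ring $L_p$ with maximal ideal $\mm_p$. Form the fiber product
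\[ R_p=S_p\times_{k_p}L_p. \]
The projection $R_p\to S_p$ is onto and has nil kernel $\mm_p$. As in Proposition \ref{necessary}, it follows that $R_p^\times\cong S_p^\times\times(1+\mm_p)$. The unit group of $\prod_{p\mid n}R_p$ is therefore $S^\times\times\prod_{p\mid n}(1+\mm_p)$. Its Sylow $p$-subgroup is isomorphic to $T_p$ for every $p$: by construction if $p\mid n$, and by condition (\ref{positive}) otherwise.
\end{proof}

The proof shows more precisely that every ample $2$-group is the unit group of a local ring with residue field $\F_2$. If the group has no finite nonzero invariants, then this ring has characteristic $2$. Theorem \ref{bounded} needs one more observation.

\begin{proposition}\label{fields}
Let $S$ be a countable reduced commutative ring of characteristic $n>0$ that is generated by its units, and suppose $S^\times$ is bounded. Then
\[ S^\times\cong\bigoplus_q(\F_q^\times)^{(\kappa_q)}, \]
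where $\kappa_q$ is the number of maximal ideals with residue field $\F_q$ if that number is finite, and $\kappa_q=\aleph_0$ otherwise.
\end{proposition}

\begin{proof}
The residue fields are generated by roots of unity of bounded order, so they are finite and have only finitely many sizes. The ring $S$ is a directed union of finite products of fields. Thus every principal ideal is generated by an idempotent, and an equation that holds modulo a maximal ideal $x$ holds after multiplication by an idempotent outside $x$. Patching with finitely many idempotents, we see that an element is a $d$th power if it is one modulo every maximal ideal.

Fix a prime $\ell$ and an integer $j\ge1$. Let $Y$ be the set of maximal ideals $x$ for which $(S/x)^\times$ has Sylow $\ell$-subgroup $\C_{\ell^j}$, and consider the reduction map
\[ (S^\times)^{\ell^{j-1}}[\ell]\longrightarrow\prod_{x\in Y}(S/x)^\times[\ell]. \]
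An element of the source is automatically an $\ell^j$th power modulo each $x\notin Y$. By the previous paragraph, the kernel is therefore $(S^\times)^{\ell^j}[\ell]$.

The map is onto every finite subproduct. Indeed, given $\ell^j$th roots of unity at finitely many $x\in Y$, lift them simultaneously to $w\in S$. Let $e$ be the idempotent generating the ideal $(w^{\ell^j}-1)$. Then $w'=(1-e)w+e$ is an $\ell^j$th root of unity with the same residues, and $(w')^{\ell^{j-1}}$ lies in the source.

Hence $\C_{\ell^j}$ occurs in $S^\times$ exactly $|Y|$ times if $Y$ is finite, and $\aleph_0$ times otherwise. The same is true of the direct sum in the statement, so (F1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The group $T$ is ample, and for $r=0$ condition (\ref{zero}) of Theorem \ref{main} says that $\C_2$ or $\C_4$ is a direct factor. Condition (\ref{positive}) gives the stated decomposition by Proposition \ref{fields}, since every prime dividing $n$ is the characteristic of a residue field of $S$. Conversely, suppose $T$ has such a decomposition. We may assume that the family $(q_i)$ is countable and includes $2$, and only finitely many distinct $q_i$ occur. The ring of eventually constant sequences in $\F_q$ has unit group $(\F_q^\times)^{(\omega)}$. A finite product of such rings and of finite fields serves as $S$ in condition (\ref{positive}).
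\end{proof}

\section{Finite multiplicities}

We now turn to obstructions. For a $2$-group $G$ and integers $0\le k\le l$, put
\[ \sigma_G(k,l)=f_k(G)+f_{k+1}(G)+\cdots+f_l(G). \]
The following theorem applies to groups of any cardinality.

\begin{theorem}\label{growth}
Let $G$ be a realizable $2$-group with no direct factor $\C_2$ or $\C_4$.
\begin{enumerate}
\item There is an integer $c$ such that $\sigma_G(k,h+c)\ge2^{h-k-c}$ whenever $c\le k\le h$ and $f_h(G)\ne0$. \label{exponential}
\item The rank $f_\infty(G)$ is zero or infinite. \label{divrank}
\end{enumerate}
\end{theorem}

We begin in characteristic $2$. Chebolu and Lockridge observed that the powers of a nilpotent element of large index give many independent units of order $2$ (\cite[\S4]{CL19}). In an infinite group, those units might all have very large height. A bilinear form rules this out.

\begin{proposition}\label{form}
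Let $N$ be a nil $\F_2$-algebra and let $G=1+N$. If $f_h(G)\ne0$ and $k\le h$, then $\sigma_G(k,h+2)\ge2^{h-k-4}$.
\end{proposition}

\begin{proof}
Replacing $N$ by its subalgebra of $2^k$th powers, we may assume $k=0$. We may also assume that $h\ge2$ and that $\sigma=\sigma_G(0,h+2)$ is finite. Put $q=2^h$, and consider the subalgebras
\[ B=\{x^{2q}:x\in N\},\qquad M=\{x\in N:x^8=0\}. \]
Since $f_h(G)\ne0$, there is $y\in N$ with $y^{2q}=0$ and $y^q\notin B$. Choose a linear map $\lambda\colon N\to\F_2$ with $\lambda(B)=0$ and $\lambda(y^q)=1$. Let $t\ge q$ be the largest integer with $\lambda(y^t)=1$.

The powers $y^i$ with $q/4\le i\le t-q/4$ lie in $M$. For $i$ and $j$ in this range, the matrix $(\lambda(y^{i+j}))$ has entries $1$ on the antidiagonal $i+j=t$ and entries $0$ for $i+j>t$, so it is invertible. These powers therefore span a subspace $Y\subseteq M$, of dimension greater than $q/2$, on which the form $(a,b)\mapsto\lambda(ab)$ is nondegenerate. The subspace $Y\cap B$ is totally isotropic, because $B$ is a subalgebra. Hence
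\[ \dim M/(M\cap B)\ge\dim Y/(Y\cap B)>q/4. \]

Now $M$ is the directed union of its finite subalgebras $A$. The index of $M\cap B$ in $M$, and the index of $1+(M\cap B)$ in $1+M$, are both the supremum of the numbers $|A|/|A\cap B|$. The second of these is the index of $G[8]\cap G^{2q}$ in $G[8]$, which is at most $8^\sigma$ by (F3) with $l=h+2$. Thus $3\sigma>q/4$, and $\sigma\ge2^{h-4}$.
\end{proof}

\begin{proposition}\label{shift}
If $\pi\colon G\to H$ is a surjection of $2$-groups whose kernel has exponent dividing $2^m$, then $\sigma_H(k,l)\le\sigma_G(k,l+m)$.
\end{proposition}

\begin{proof}
By (F3), $\sigma_G(k,l)$ is the dimension of the image of the map
\[ G[2^{l+1}]\longrightarrow G^{2^k}/G^{2^{k+1}},\qquad g\longmapsto g^{2^k}. \]
The claim follows because $H[2^{l+1}]\subseteq\pi(G[2^{l+m+1}])$.
\end{proof}

Suppose that $G$ is as in Theorem \ref{growth}. By Proposition \ref{necessary}, $G$ is realized by a commutative ring that has positive characteristic and is generated by its units. Write this ring as $R\times R'$, where $R$ has characteristic a power of $2$ and $R'$ has odd characteristic (either may be zero).

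A finite subring of $R'$ has odd order and its units form a $2$-group, so it is reduced. It is thus a product of fields $\F_q$ with $q-1$ a power of $2$. Each such $q$ is $9$ or a Fermat prime (see \cite[\S3]{CL19}). Only finitely many $q$ can occur in a given characteristic, so $(R')^\times$ is bounded. The ring $R$ is generated by units $g$ for which $g-1$ is nilpotent. If $R\ne0$, it is therefore local, with residue field $\F_2$ and nil maximal ideal.

\begin{proof}[Proof of Theorem \ref{growth}]
A bounded direct factor affects only finitely many invariants $f_j$, and it does not affect $f_\infty$. We may therefore assume that $G=R^\times$, with $R$ as above of characteristic $2^m$. The group $\overline G=(R/2R)^\times$ has the form $1+N$ for a nil $\F_2$-algebra $N$. Reduction gives a surjection $\pi\colon G\to\overline G$ whose kernel has exponent dividing $2^m$. Hence the rule $\psi(\pi(g))=g^{2^m}$ defines a surjection $\psi\colon\overline G\to G^{2^m}$. Its kernel also has exponent dividing $2^m$, since $\pi\psi$ is the $2^m$th power map.

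We prove item (\ref{exponential}) with $c=m+4$. Suppose $f_h(G)\ne0$. The inequality is trivial if $h<k+m$, so assume $h\ge k+m$. Since $f_{h-m}(G^{2^m})\ne0$, Proposition \ref{shift} applied to $\psi$ gives an integer $h'$ with $h-m\le h'\le h$ and $f_{h'}(\overline G)\ne0$. Now apply Proposition \ref{shift} to $\pi$, and Proposition \ref{form} to $\overline G$:
\[ \sigma_G(k,h+m+2)\ge\sigma_{\overline G}(k,h'+2)\ge2^{h'-k-4}\ge2^{h-k-m-4}. \]

For item (\ref{divrank}), let $D$ and $\overline D$ be the maximal divisible subgroups of $G$ and $\overline G$, and suppose $D\ne1$. Then $\overline D\ne1$, because $\pi$ has bounded kernel. By transfinite induction, each $\overline G^{2^\alpha}$ is of the form $1+M$ for a subalgebra $M\subseteq N$. So $\overline D=1+M$, where $M\ne0$ and every element of $M$ is a square in $M$. There are thus elements $y\in M$ with $y^t=0\ne y^{t-1}$ and $t$ arbitrarily large. The powers $y^i$ with $t/2\le i<t$ are linearly independent and have square zero, so $\overline D$ has infinite rank. Finally, $\psi(\overline D)\subseteq D$ and $\pi\psi(\overline D)=\overline D$. Hence $D$ has infinite rank as well.
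\end{proof}

For finite groups we use the theorem of Asgharzadeh and Mahdavi \cite[Theorem 1.1]{AM26}: if $N$ is a finite-dimensional commutative nilpotent algebra over a field of characteristic $p$, then the span of its $p$th powers has dimension at most $(\dim N)/p$. Over $\F_2$, this says that $H=1+N$ satisfies $|H|\ge|H^2|^2$. Comparing cyclic factors, we see that if $H$ has an element of order $8$, then it has a direct factor $\C_2$.

\begin{proposition}\label{spread}
Let $R$ be a finite commutative local ring with residue field $\F_2$. If the smallest cyclic direct factor of $G=R^\times$ has order $2^s$ with $s\ge4$, then $G$ has an element of order $2^{2s-4}$.
\end{proposition}

\begin{proof}
Let $R$ have characteristic $2^m$. By the preceding remark, $m\ge2$. Then $-1$ has order $2$, so $-1=\zeta^{2^{s-1}}$ for some $\zeta\in G$. Put $i=\zeta^{2^{s-2}}$. If $i-1\in2R$, then $-2i=(i-1)^2\in4R$, which forces $2=0$. Hence the image of $\zeta$ in $(R/2R)^\times$ has order at least $2^{s-1}\ge8$, and this group has a direct factor $\C_2$.

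Lift a generator of that factor to $g\in G$. Since $g$ is not a square, its order is at least $2^s$. On the other hand, $g^2\in1+2R$, so $g^{2^m}=1$. Thus $m\ge s$.

Consider the homomorphism $\Z[\xi]\to R$ that sends a primitive $2^s$th root of unity $\xi$ to $\zeta$. Its kernel is a power of the prime ideal $(\xi-1)$ and does not contain $2^{s-1}$. With $v$ as in \S5 for $p=2$, every element of the kernel therefore has valuation greater than $s-1$. The element $u=1+(\xi-1)^3$ maps to a unit of $R$, and $v(u-1)=3\cdot2^{1-s}$. If $v(x-1)=t\ne1$, then $v(x^2-1)=\min\{2t,t+1\}$. Hence
\[ v\big(u^{2^{s-2}}-1\big)=\tfrac32\qquad\text{and}\qquad v\big(u^{2^{2s-5}}-1\big)=s-\tfrac32. \]
So the image of $u$ has order at least $2^{2s-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We begin with item (\ref{gaps}). If the set of $n$ with $\kappa_n$ infinite has bounded gaps, then $G$ is ample, hence realizable. Conversely, suppose $G$ is realizable. Let $b$ bound the finite $\kappa_n$, take $c$ from Theorem \ref{growth}, and choose $d$ with $2^{d-c}>b(d+c+1)$. If $h\ge c+d$ and $f_h(G)\ne0$, then the theorem with $k=h-d$ shows that one of $f_{h-d}(G),\dots,f_{h+c}(G)$ is infinite. Since these $h$ have bounded gaps, so do the positions of the infinite invariants.

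For item (\ref{homocyclic}), the group is ample when $\kappa$ is infinite. In the other listed cases it is realized by a finite product of copies of $\F_{2^n+1}$. Conversely, suppose that $\kappa$ is finite, $n\ge5$, and $\C_{2^n}^{(\kappa)}$ is realizable. Theorem \ref{growth}(\ref{divrank}) excludes $n=\infty$. So the group is realized by a finite ring $R\times R'$ as above, and both $R^\times$ and $(R')^\times$ are products of copies of $\C_{2^n}$. Since $2n-4>n$, Proposition \ref{spread} shows that $R^\times$ is trivial. Hence $R'$ is a nonempty product of fields of order $2^n+1>9$, and $2^n+1$ is prime. The remaining value $n=4$ is covered by the prime $17$.
\end{proof}

Theorem \ref{growth} leaves room for finite invariants that grow very quickly. We do not know whether any unbounded reduced $2$-group with finite Ulm invariants is realizable in positive characteristic.

\begin{thebibliography}{DD18b}

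\bibitem[AM26]{AM26} M. Asgharzadeh and E. Mahdavi, \emph{Eggert's formula}, arXiv:2612.28571 (2026).

\bibitem[Ber67]{Ber67} S. D. Berman, \emph{Group algebras of countable abelian $p$-groups}, Publ. Math. Debrecen \textbf{14} (1967), 365--405.

\bibitem[CL15]{CL15} S. K. Chebolu and K. Lockridge, \emph{Fuchs' problem for indecomposable abelian groups}, J. Algebra \textbf{438} (2015), 325--336.

\bibitem[CL19]{CL19} S. K. Chebolu and K. Lockridge, \emph{Fuchs' problem for $p$-groups}, arXiv:1901.10081 (2019).

\bibitem[CL23]{CL23} S. K. Chebolu and K. Lockridge, \emph{Fuchs' problem for endomorphisms of abelian groups}, arXiv preprint (2023).

\bibitem[D20]{D20} I. Del Corso, \emph{Finitely generated abelian groups of units}, J. London Math. Soc. \textbf{101} (2020), 247--270.

\bibitem[DD18a]{DD18a} I. Del Corso and R. Dvornicich, \emph{Finite groups of units of finite characteristic rings}, Ann. Mat. Pura Appl. \textbf{197} (2018), 661--671.

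\bibitem[DD18b]{DD18b} I. Del Corso and R. Dvornicich, \emph{On Fuchs' problem about the group of units of a ring}, Bull. London Math. Soc. \textbf{50} (2018), 274--292.

\bibitem[DS24]{DS24} I. Del Corso and L. Stefanello, \emph{On Fuchs' problem for finitely generated abelian groups: the small torsion case}, arXiv:2406.00381 (2024).

\bibitem[Dit71]{Dit71} S. Z. Ditor, \emph{On the group of units of a ring}, Amer. Math. Monthly \textbf{78} (1971), 522--523.

\bibitem[Egg71]{Egg71} N. H. Eggert, \emph{Quasi regular groups of finite commutative nilpotent algebras}, Pacific J. Math. \textbf{36} (1971), 631--634.

\bibitem[FV02]{FV02} I. B. Fesenko and S. V. Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[F60]{F60} L. Fuchs, \emph{Abelian groups}, Pergamon Press, 1960.

\bibitem[F15]{F15} L. Fuchs, \emph{Abelian groups}, Springer Monographs in Mathematics, Springer, 2015.

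\bibitem[Gil63]{Gil63} R. W. Gilmer, \emph{Finite rings having a cyclic multiplicative group of units}, Amer. J. Math. \textbf{85} (1963), 447--452.

\bibitem[Kap58]{Kap58} I. Kaplansky, \emph{Projective modules}, Ann. of Math. \textbf{68} (1958), 372--377.

\bibitem[Kol60]{Kol60} G. Kolettis, \emph{Direct sums of countable groups}, Duke Math. J. \textbf{27} (1960), 111--125.

\bibitem[MN05]{MN05} T. Zh. Mollov and N. A. Nachev, \emph{On commutative twisted group rings}, Czechoslovak Math. J. \textbf{55} (2005), 371--392.

\bibitem[PS70]{PS70} K. R. Pearson and J. E. Schneider, \emph{Rings with a cyclic group of units}, J. Algebra \textbf{16} (1970), 243--251.

\bibitem[RW79]{RW79} F. Richman and E. A. Walker, \emph{Valuated groups}, J. Algebra \textbf{56} (1979), 145--167.

\end{thebibliography}

\end{document}
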